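\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\suma}{\sideset{}{^*}\sum_{a}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof of the Mean-value Burgess Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\chi$ be a primitive character to modulus $q>1$, and write
\[S(N;H):=\sum_{N<n\le N+H}\chi(n).\]
Burgess \cite{bur1}, \cite{bur2}, \cite{bur3} showed that
\[S(N;H)\ll_{\ep,r}H^{1-1/r}q^{(r+1)/(4r^2)+\ep}\]
for $r\le 3$, and for every $r\in\N$ when $q$ is cube-free.
Heath-Brown \cite{HB} found that this is the case $J=1$ of the following
estimate for $J$ sums at once. Our aim is to give it a simple proof.

\begin{theorem}\label{hbthm}
Fix $r\in\N$ and $\ep>0$. Let $\chi$ be primitive to modulus $q>1$, let
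$H\le q$ be a positive integer, and let $0\le N_1<\ldots<N_J<q$ be
integers with $N_{j+1}-N_j\ge H$ for $1\le j<J$. Assume one of the following:
\begin{enumerate}
\item[(i)] $r=1$;
\item[(ii)] $r\le 3$ and $H\ge q^{1/(2r)+\ep}$;
\item[(iii)] $q$ is cube-free and $H\ge q^{1/(2r)+\ep}$.
\end{enumerate}
Then
\[\sum_{j=1}^J\max_{h\le H}|S(N_j;h)|^{3r}\ll_{\ep,r}
H^{3r-3}q^{3/4+3/(4r)+\ep}.\]
\end{theorem}

The argument leads directly to a stronger bound, with exponent $2r$. By an
interval we shall mean a set $I$ of consecutive integers, possibly empty.
Its length is $\#I$, and we put $S(I):=\sum_{n\in I}\chi(n)$.

\begin{theorem}\label{strong}
Fix $r\in\N$ and $\ep>0$. Let $\chi$ be primitive to modulus $q>1$, where
either $r\le 3$ or $q$ is cube-free. If $1\le H\le q$, and $I_1,\ldots,I_J$
are disjoint intervals in $(0,2q]$ of length at most $H$, then
\[\sum_{j=1}^J|S(I_j)|^{2r}\ll_{\ep,r}q^{\ep}E(H),\]
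where
\[E(H):=qH^{r-1}+q^{1/2+1/(2r)}H^{2r-2}.\]
\end{theorem}

This statement is essentially due to Shao \cite[Theorem 1.1 and Lemma
2.2]{shao}, and we claim novelty only for the proof. As is pointed out in
\cite{HB}, the exponent $2r$ follows from earlier work of Friedlander and
Iwaniec \cite{FI} when the intervals have equal length and lie in a
restricted range.

Shao's is the simplest route to Theorem \ref{hbthm} that we have found in
the literature. Like Heath-Brown's, it starts from maximal mean-value bounds
in the style of Gallagher and Montgomery \cite{GM}, averages over primes to
reach a counting problem in six variables, and transfers that problem to an
auxiliary prime modulus. Heath-Brown counts the solutions using lattices,
and Shao using a smooth majorant and Poisson summation. In both papers the
main term of the count produces an unwanted contribution, which is removed by
a dyadic subdivision and an induction on $r$ with several cases.

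The proof below needs no counting problem, no auxiliary modulus and no
induction on $r$. Instead we compare the complete moments
\[M(h):=\sum_{n=1}^q\left|\frac{S(n;h)}{h}\right|^{2r}\]
for different lengths $h$, before any intervals have been chosen. The main
term just mentioned comes from replacing the short sums by their absolute
values at the outset. We retain the fact that $S(n;h)$ has mean zero in $n$,
and no such term arises. The outcome is our key lemma.

\begin{lemma}\label{key}
For any non-principal character $\chi$ to modulus $q$, any $r,b\in\N$ and
any $\ep>0$ we have
\[\sum_{\substack{1\le a\le q\\ (a,q)=1}}M(ab)\ll_{\ep,r}q^{\ep}M(b).\]
\end{lemma}

The triangle inequality bounds each term on the left by $M(b)$, so the
lemma says that the whole sum obeys almost the same bound. We prove it in
\S\S 2 and 3. In \S 4 we pass to arbitrary disjoint intervals by cutting them
into blocks, and the theorems follow in \S 5.

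Several ideas are borrowed. The combination of Parseval's identity with the
divisor bound in Lemma \ref{two} is the mechanism behind Shao's count
\cite[\S 3]{shao}. Lemma \ref{high} is an instance of interpolation between
$L^2$ and $L^{\infty}$, for which we give a direct argument. The identity
(\ref{id}) is a form of the usual shift by products in Burgess's method; see
\cite{FI} or \cite[Chapter 12]{IK}. The repeated cutting into blocks is
related both to the induction on the length in \cite{IK} and to the
Rademacher--Menchov device used in \cite{GM} and \cite{HB}.

Apart from textbook facts we quote only Burgess's classical bound
(\ref{input}) for very short sums. This is the form in which Weil's theorem
enters the subject, and \cite{HB} and \cite{shao} also take it as given.
Nothing proved in either of those papers is assumed.

From now on implied constants may depend on $r$ and $\ep$. We write
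$e_q(x)=\exp(2\pi ix/q)$, and use the bound $d(n)\ll n^{\ep}$ for the divisor
function freely. A starred sum runs over $1\le a\le q$ with $(a,q)=1$, and
$\bar a$ is the inverse of $a$ modulo $q$.

\section{Preliminary Mean-value Bounds}

We first record the estimate of Burgess. Let $r\ge 2$, let $\chi$ be
primitive to modulus $q$, and suppose that $r\le 3$ or that $q$ is cube-free.
Then for integers $b$ we have
\begin{equation}\label{input}
\sum_{n=1}^q|S(n;b)|^{2r}\ll q^{1+\ep}b^r,\qquad(1\le b\le q^{1/(2r)}).
\end{equation}
For cube-free $q$, and for $r=2$, this comes from \cite[Lemma 8]{bur2} by the
method of \cite{bur1}. For $r=3$ it is \cite[Theorem B]{bur3}. (When $q$ is
prime one merely expands the power. The $O(b^r)$ tuples of shifts in which
every entry is repeated contribute at most $q$ each, and the others
contribute $O(q^{1/2})$ each by Weil's theorem.)

The rest of this section does not involve characters. For a function
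$f:\Z/q\Z\to\C$ and a positive integer $a$ coprime to $q$, define the average
\[T_af(n):=\frac1a\sum_{0\le c<a}f(n-\bar ac).\]

\begin{lemma}\label{two}
If $\sum_{n=1}^qf(n)=0$ then
\[\suma\sum_{n=1}^q|T_af(n)|^2\ll q^{\ep}\sum_{n=1}^q|f(n)|^2.\]
\end{lemma}

Since $f$ has mean zero, it is a linear combination of the functions
$e_q(mn)$ with $1\le m<q$. The operator $T_a$ multiplies $e_q(mn)$ by
\[\lambda(a,m):=\frac1a\sum_{0\le c<a}e_q(-\bar amc).\]
By Parseval's identity it is therefore enough to show, for each such $m$, that
\[\suma|\lambda(a,m)|^2\ll q^{\ep}.\]
For each $a$ choose $k\equiv\bar am\pmod q$ with $0<|k|\le q/2$, and set
$u=ak$. Summing the geometric series gives
\[|\lambda(a,m)|\le\min\left(1,\frac{1}{a|\sin(\pi k/q)|}\right)
\le\min\left(1,\frac{q}{|u|}\right).\]
Here $u\equiv m\pmod q$ and $0<|u|\le q^2$. A given $u$ arises from at most
$d(|u|)\ll q^{\ep}$ values of $a$, because $a\mid u$. Moreover each range
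$tq\le|u|<(t+1)q$ contains at most two integers $u\equiv m\pmod q$. Hence
\[\suma|\lambda(a,m)|^2\ll q^{\ep}\Bigl(1+\sum_{t\ge1}t^{-2}\Bigr)\ll q^{\ep},\]
which proves the lemma.

The same inequality holds for higher moments.

\begin{lemma}\label{high}
If $r\in\N$ and $\sum_{n=1}^qf(n)=0$ then
\[\suma\sum_{n=1}^q|T_af(n)|^{2r}\ll q^{\ep}\sum_{n=1}^q|f(n)|^{2r}.\]
\end{lemma}

We may suppose that $f\ne0$, and scale it so that $|f|^{2r}$ has mean 1.
Let $\rho$ be the mean of $|f|^r$, and put $g=|f|^r-\rho$, so that $g$ has
mean zero. H\"older's inequality shows that $\rho\le1$ and
$\sum_n|f(n)|^2\le q$, while $\sum_n|g(n)|^2=q(1-\rho^2)\le q$.

Since $T_a$ is an average, convexity gives
\[|T_af(n)|^r\le T_a(|f|^r)(n)=\rho+T_ag(n)\le 1+|T_ag(n)|.\]
If $|T_af(n)|\ge2$ this forces $|T_af(n)|^r\le2|T_ag(n)|$. If not, then
$|T_af(n)|^{2r}\le4^{r-1}|T_af(n)|^2$. In either case
\[|T_af(n)|^{2r}\le4^{r-1}|T_af(n)|^2+4|T_ag(n)|^2.\]
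We sum over $a$ and $n$, and apply Lemma \ref{two} to $f$ and to $g$. The
total is $O(q^{1+\ep})$, as claimed.

\section{Burgess's method for complete moments}

We can now prove Lemma \ref{key}. Take $f(n)=S(n;b)/b$, which has mean zero
because $\chi$ is non-principal. The numbers $ak-c$ with $1\le k\le b$ and
$0\le c<a$ run once through $1,\ldots,ab$. Thus for $(a,q)=1$ we have
\begin{equation}\label{id}
\frac{S(an;ab)}{ab}=\frac1{ab}\sum_{0\le c<a}\;\sum_{k=1}^b\chi(an+ak-c)
=\chi(a)\,T_af(n).
\end{equation}
As $n$ runs over the residues modulo $q$, so does $an$. It follows that
\[M(ab)=\sum_{n=1}^q|T_af(n)|^{2r},\qquad M(b)=\sum_{n=1}^q|f(n)|^{2r},\]
and Lemma \ref{key} is a special case of Lemma \ref{high}.

We use it to find one length $h$, below any prescribed limit, for which
$M(h)$ is small.

\begin{lemma}\label{good}
Let $r$, $q$ and $\chi$ be as in Theorem \ref{strong}. For each real
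$L\in[1,q]$ there is a positive integer $h\le L$ such that
\[L^{2r-1}M(h)\ll q^{\ep}E(L).\]
\end{lemma}

Put $b=\lfloor\min(L,q^{1/(2r)})\rfloor$ if $r\ge2$, and $b=1$ if $r=1$. Then
\[M(b)\ll q^{1+\ep}b^{-r}\qquad\mbox{and}\qquad
b^{1-r}\ll L^{1-r}+q^{-1/2+1/(2r)},\]
the first bound being (\ref{input}) for $r\ge2$ and trivial for $r=1$.

Let $A=L/b\in[1,q]$, and let $R$ count the positive integers $a\le A$ coprime
to $q$. Inclusion--exclusion gives $A\phi(q)/q\le R+d(q)$. Since $R\ge1$ and
$q/\phi(q)\le d(q)$, we deduce that $A\le2d(q)^2R\ll q^{\ep}R$. By Lemma
\ref{key}, one of these $R$ integers $a$ satisfies
\[M(ab)\ll q^{\ep}R^{-1}M(b)\ll q^{1+3\ep}L^{-1}b^{1-r}
\ll q^{3\ep}L^{1-2r}E(L).\]
The lemma follows on taking $h=ab$ and replacing $\ep$ by $\ep/3$.

\section{Estimating sums over disjoint intervals}

For real $H\ge1$ let $W(H)$ be the maximum of $\sum_j|S(I_j)|^{2r}$ over all
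families of disjoint intervals $I_j\subseteq(0,2q]$ of length at most $H$.
The number of intervals is unrestricted, and $W$ is non-decreasing.

\begin{lemma}\label{cut}
For any real $H\ge1$ and any $h\in\N$ we have
\[W(H)\le3^{2r-1}\left\{W(h)+2H^{2r-1}M(h)\right\}.\]
\end{lemma}

The sum of $|S(n;h)|^{2r}$ over $0\le n<2q$ is $2h^{2r}M(h)$. Hence there is
a residue class $t$ modulo $h$ for which
\begin{equation}\label{class}
\sum_{\substack{0\le n<2q\\ n\equiv t\ ({\rm mod}\ h)}}|S(n;h)|^{2r}
\le2h^{2r-1}M(h).
\end{equation}
Partition $\Z$ into the blocks $B=(n,n+h]$ with $n\equiv t\pmod h$, and take
a family $I_j$ attaining $W(H)$. Each $I_j$ is the disjoint union of at most
$H/h$ complete blocks and two end pieces $I_j'$ and $I_j''$, possibly empty,
of length at most $h$. By H\"older's inequality,
\[|S(I_j)|^{2r}\le3^{2r-1}\Bigl\{|S(I_j')|^{2r}+|S(I_j'')|^{2r}
+(H/h)^{2r-1}\sum_{B\subseteq I_j}|S(B)|^{2r}\Bigr\}.\]
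Now sum over $j$. The end pieces are all disjoint, so their terms in the
braces total at most $W(h)$. No block lies in two of the $I_j$, so by
(\ref{class}) the remaining terms total at most $2H^{2r-1}M(h)$. This proves
the lemma.

\section{Deduction of the theorems}

If $q^{\ep}\le H\le q$ we choose $h$ by Lemma \ref{good} with $L=Hq^{-\ep}$.
Since $W$ and $E$ are non-decreasing, Lemma \ref{cut} then gives
\begin{equation}\label{rec}
W(H)\le C\left\{W(Hq^{-\ep})+q^{2r\ep}E(H)\right\},
\end{equation}
where $C\ge1$ depends only on $r$ and $\ep$. If $1\le H<q^{\ep}$ we have
trivially
\begin{equation}\label{triv}
W(H)\le2qH^{2r}\le2q^{2r\ep}E(H),
\end{equation}
because a family has at most $2q$ non-empty members and $E(H)\ge q$.
Starting from any $H\in[1,q]$, at most $1/\ep$ applications of (\ref{rec})
bring us to the range of (\ref{triv}). Therefore
\[W(H)\le(2+1/\ep)\,C^{1/\ep}q^{2r\ep}E(H),\]
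and Theorem \ref{strong} follows on replacing $\ep$ by $\ep/(2r)$.

For Theorem \ref{hbthm}, choose $h_j\le H$ to maximize $|S(N_j;h_j)|$. The
intervals $I_j=(N_j,N_j+h_j]$ lie in $(0,2q]$, and they are disjoint because
$N_{j+1}-N_j\ge H$. Under each of (i), (ii) and (iii), Theorem \ref{strong}
applies and $H^{r-1}\ge q^{(r-1)/(2r)}$. The latter inequality says that the
first term of $E(H)$ is at most the second. Thus
\[\sum_{j=1}^J|S(I_j)|^{3r}\le\Bigl(\sum_{j=1}^J|S(I_j)|^{2r}\Bigr)^{3/2}
\ll\left(q^{1/2+1/(2r)+2\ep/3}H^{2r-2}\right)^{3/2},\]
where we have used Theorem \ref{strong} with $2\ep/3$ in place of $\ep$.
The right-hand side is $H^{3r-3}q^{3/4+3/(4r)+\ep}$, and Theorem \ref{hbthm}
is proved.

\end{document}
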